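# Conjugacy Invariants of Nonlinearizable Germs via a Maximum Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Biswas proved that the identity is the only germ tangent to the identity under which a hedgehog of a nonlinearizable holomorphic germ is forward or backward invariant. It follows that nonlinearizable germs sharing a hedgehog commute, and that rotation numbers and hedgehogs classify them up to conjugacy. We give a short elementary proof of this theorem, by maximizing a weighted distance to the invariant set. The argument needs no Fatou coordinates, normal forms, continued fractions or structure theory of hedgehogs, and the invariant set does not have to be connected.*

*AMS Subject Classification: 37F50*

## 1. Introduction.

Let $f(z)=\lambda z+O(z^2)$ be a holomorphic germ with multiplier $\lambda=e^{2\pi i\alpha}$, where the rotation number $\alpha\in\mathbf R/\mathbf Z$ is irrational. One calls $f$ *linearizable* when it is conjugate to $z\mapsto\lambda z$ in the group $\mathrm{Diff}(\mathbf C,0)$ of invertible holomorphic germs fixing $0$. The rotation numbers for which this can fail are known through the work of Cremer, Siegel, Brjuno and Yoccoz (see [Yo]).

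A nonlinearizable germ still has nontrivial invariant continua through the fixed point. These are the *hedgehogs* discovered by Perez-Marco ([PM1]). Biswas showed in [Bi] that a single hedgehog, together with the rotation number, determines the germ. His main theorem ([Bi], Theorem 3.1) says that a germ $T(z)=z+cz^{d+1}+\dots$ with $c\ne0$ cannot leave a hedgehog $K$ forward or backward invariant. The other results of [Bi] are deduced from this one.

The proof in [Bi] compares long orbits of $T$ and of $f$. A disk outside $K$ is chosen using Perez-Marco's invariant flowers, and the size of its preimages under $T$ is read from the asymptotic expansion of a Fatou coordinate. Then $f$ is normalized to high order, and continued fractions and estimates on its iterates produce an orbit in $K$ which hits one of the preimages. This second part, suggested by Chéritat, had replaced an earlier argument by renormalization.

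We give a proof which uses only the leading Taylor terms of $f$ and $T$, and in which no long orbit is estimated. Compositions of conjugates of $T$ by powers of $f$ give germs $z+az^{d+1}+\dots$ preserving $K$, for a dense set of coefficients $a$. Applying one of them at a nearest point of $K$ shows that
$$\rho(z)=\mathrm{dist}(z,K)/|z|^{d+1}$$
tends to $0$ at the origin. With four of them, any point near $0$ can be moved closer to $0$ without decreasing $e^{-C|z|}\rho(z)$, for a suitable constant $C$. This function therefore has its maximum over a small disk at the origin, where it vanishes. So $K$ contains the disk, and $f$ is linearizable.

Several of these ideas have precedents. Moving points in many directions by means of several parabolic germs is the theme of the density theorems of Shcherbakov and Nakai for nonsolvable pseudogroups (see [Na]), and the calculation of leading coefficients below is standard in that subject. The weight $|z|^{-d-1}$ comes from the classical coordinate $z^{-d}$ at a parabolic point. The use of the distance to a closed set, and of an exterior disk touching it, goes back to the work of Bony ([Bo]) and Brezis ([Br]) on sets invariant under flows. We use none of the theorems of these papers. The passage from the main theorem to the commutation and conjugacy theorems follows [Bi], where the commutator argument is attributed to Perez-Marco.

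## 2. Preliminaries.

All germs belong to $\mathrm{Diff}(\mathbf C,0)$. A *nonlinearizable germ* is always understood to have multiplier $e^{2\pi i\alpha}$ with $\alpha$ irrational. We write $D(b,r)$ for the open disk of center $b$ and radius $r$.

**Definition 2.1 (Hedgehog).** A *hedgehog* of a nonlinearizable germ $f$ is a compact connected set $K\supsetneq\{0\}$ with connected complement, such that $f$ and $f^{-1}$ have univalent extensions near $K$, each mapping $K$ onto itself.

In particular, $0$ is a non-isolated point of every hedgehog.

**Definition 2.2 (Local invariance).** A germ $g$ *preserves* a set $K$ *near* $0$ if $g(z)\in K$ for all sufficiently small $z\in K$.

The germs with this property are closed under composition. Their inverses need not have it.

The only fact about linearization needed for the main theorem is the following classical one.

**Lemma 2.3.** *A hedgehog $K$ of a nonlinearizable germ $f$ is not a neighbourhood of $0$.*

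**Proof:** Suppose $K$ contains a disk $D$ centered at $0$. All forward iterates of $f$ are then holomorphic on $D$ with values in $K$. With $\lambda=f'(0)$, the functions $h_n=\frac1n\sum_{k=0}^{n-1}\lambda^{-k}f^k$ are uniformly bounded on $D$. They satisfy $h_n(0)=0$, $h_n'(0)=1$ and, near $0$,
$$h_n\circ f-\lambda h_n=\frac{\lambda}{n}\,(\lambda^{-n}f^n-\mathrm{id})\longrightarrow0 .$$
By Montel's theorem a subsequence of $(h_n)$ converges. Its limit linearizes $f$, a contradiction. $\diamond$

The rest of this section is used only for the consequences of the main theorem.

**Theorem 2.4 (Existence of hedgehogs) ([PM1]).** *Let $f$ be a nonlinearizable germ, and suppose that $f$ and $f^{-1}$ are univalent near $\overline{D(0,r)}$. Then $f$ has a hedgehog which lies in $\overline{D(0,r)}$ and meets its boundary.*

**Definition 2.5 (Germ of hedgehog) ([Bi]).** Identify two families of compact sets containing $0$ if, for some $\epsilon>0$, they have the same members of diameter less than $\epsilon$. The *germ of hedgehog* $[\mathcal K(f)]$ is the class of the family of all hedgehogs of $f$.

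A germ $\phi$ carries every sufficiently small hedgehog of $f$ to a hedgehog of $\phi\circ f\circ\phi^{-1}$, and $\phi^{-1}$ does the reverse. So $\mathrm{Diff}(\mathbf C,0)$ acts on germs of hedgehogs by taking images, and
$$\phi([\mathcal K(f)])=[\mathcal K(\phi\circ f\circ\phi^{-1})].\tag{1}$$
We denote the stabilizer of $[\mathcal K]$ by $\mathrm{Aut}([\mathcal K])$ and the centralizer of $f$ by $\mathrm{Cent}(f)$.

The next result of Perez-Marco serves only to make the correspondence in Theorem 3.9 well defined, as it does in [Bi].

**Theorem 2.6 ([PM2]; quoted in [Bi] as Theorem 2.8).** *Commuting nonlinearizable germs $f$ and $g$ satisfy $[\mathcal K(f)]=[\mathcal K(g)]$.*

## 3. Results.

We prove the main theorem of [Bi] in a form which asks for invariance under $T$ only near the fixed point.

**Theorem 3.1.** *Let $f$ be a nonlinearizable germ, $K$ a hedgehog of $f$, and $T(z)=z+O(z^2)$ a germ. If $T$ or $T^{-1}$ preserves $K$ near $0$, then $T=\mathrm{id}$. In particular, $T=\mathrm{id}$ whenever $T$ is univalent near $K$ and $T(K)\subset K$ or $T^{-1}(K)\subset K$.*

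In view of Lemma 2.3, this will follow from a local statement about closed sets.

**Proposition 3.2.** *Let $K\subset\mathbf C$ be a closed set having $0$ as a non-isolated point. Let $f(z)=\lambda z+O(z^2)$, where $|\lambda|=1$ and $\lambda$ is not a root of unity, and let*
$$T(z)=z+cz^{d+1}+O(z^{d+2}),\qquad c\neq0,\quad d\geq1 .$$
*If $f$, $f^{-1}$ and $T$ preserve $K$ near $0$, then $K$ is a neighbourhood of $0$.*

We assume these hypotheses in the three lemmas below. Let $A$ be the set of $a\in\mathbf C$ for which some germ of the form
$$S_a(z)=z+az^{d+1}+O(z^{d+2})$$
preserves $K$ near $0$. Fix one such germ $S_a$ for each $a\in A$. Each argument will involve at most four of the $S_a$, so no uniformity in $a$ is required.

**Lemma 3.3.** *The set $A$ is dense in $\mathbf C$.*

**Proof:** Coefficients of $z^{d+1}$ add when the $S_a$ are composed, so $A$ and $\overline A$ are closed under addition. For $k\ge0$ the germ
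$$f^{-k}\circ T\circ f^k(z)=z+c\lambda^{kd}z^{d+1}+O(z^{d+2})\tag{2}$$
preserves $K$ near $0$. The powers of $\lambda^d$ are dense in the unit circle, so $\overline A$ contains the circle $\{|a|=|c|\}$. Sums of two points of this circle fill the disk $\{|a|\le2|c|\}$, and positive integer multiples of that disk cover $\mathbf C$. $\diamond$

Put
$$\delta(z)=\mathrm{dist}(z,K),\qquad \rho(z)=\frac{\delta(z)}{|z|^{d+1}}\quad(z\neq0),\qquad\rho(0)=0 .$$

**Lemma 3.4.** *We have $\rho(z)\to0$ as $z\to0$. Thus $\rho$ is continuous on $\mathbf C$.*

**Proof:** We first check that $\delta(z)<|z|$ for every $z\ne0$. Take $x_n\in K\setminus\{0\}$ with $x_n\to0$ and $x_n/|x_n|\to u$. Fix $k\geq0$ such that $\lambda^ku$ makes an acute angle with $z$. The points $f^k(x_n)$ tend to $0$ with limiting direction $\lambda^ku$, so for large $n$ they lie in $K\cap D(z,|z|)$.

Now suppose that $z_n\to0$ and $\rho(z_n)\geq\epsilon>0$. Let $w_n$ be a point of $K$ nearest to $z_n$. Since $|z_n-w_n|<|z_n|$, we have $0<|w_n|<2|z_n|$. The disk $B_n=D(z_n,\delta(z_n))$ is disjoint from $K$ and has $w_n$ on its boundary. Rescale by
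$$L_n(z)=\frac{z-w_n}{w_n^{d+1}} .$$
The disk $L_n(B_n)$ has $0$ on its boundary and radius at least $\eta=2^{-d-1}\epsilon$. It therefore contains a disk $D(b_n,\eta)$ with $|b_n|=\eta$.

Pass to a subsequence with $b_n\to b$, and use Lemma 3.3 to fix $a\in A$ with $|a-b|<\eta$. Then $L_n(S_a(w_n))=a+O(w_n)$ lies in $D(b_n,\eta)$ for large $n$, so $S_a(w_n)\in B_n$. But $S_a(w_n)\in K$ for large $n$, a contradiction. $\diamond$

**Lemma 3.5.** *For each $a\in A$ there is $C>0$ such that, for all small $z\neq0$,*
$$\rho(S_a(z))\le(1+C|z|^{d+1})\,\rho(z).$$

**Proof:** Write $S=S_a$ and let $w$ be a point of $K$ nearest to $z$. For small $z$ we have $|w-z|\le|z|^{d+1}$ by Lemma 3.4, and $S(w)\in K$. Since $S''$ is bounded near $0$, we have, uniformly for $\zeta$ in the segment $[z,w]$,
$$S'(\zeta)=1+(d+1)az^d+O(|z|^{d+1}).$$
Since $2d\ge d+1$, the function $(S(z)/z)^{d+1}$ has the same expansion. Hence $|S'(\zeta)|\le(1+C|z|^{d+1})\,|S(z)/z|^{d+1}$ on the segment, for some constant $C$, and
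$$\delta(S(z))\le|S(z)-S(w)|\le(1+C|z|^{d+1})\left|\frac{S(z)}{z}\right|^{d+1}\delta(z).$$
Divide by $|S(z)|^{d+1}$. $\diamond$

**Proof of Proposition 3.2:** By Lemma 3.3, choose a set $F$ of four points of $A$, within distance $1/2$ of $4,\,4i,\,-4,\,-4i$ respectively. Since $2\sqrt2-1/2>2$, for every $y\ne0$ there is $a\in F$ with $\mathrm{Re}(ay^d)\ge2|y|^d$. For small $y$, the corresponding point $z=S_a^{-1}(y)=y\,(1-ay^d+O(y^{d+1}))$ satisfies
$$|z|=|y|\,\bigl(1-\mathrm{Re}(ay^d)+O(|y|^{d+1})\bigr)\le|y|-|y|^{d+1}.$$
In particular $|z|<|y|$ and $|z|^{d+1}\le|y|-|z|$. Lemma 3.5 then gives
$$\rho(y)\le(1+C|z|^{d+1})\,\rho(z)\le e^{C(|y|-|z|)}\rho(z).$$
As $F$ is finite, these inequalities hold for all $y$ in some punctured disk $0<|y|\le r$, with a single constant $C$. Put $\Phi(z)=e^{-C|z|}\rho(z)$. We have shown:
$$\text{if } 0<|y|\le r,\text{ there is } z \text{ with } |z|<|y| \text{ and } \Phi(z)\ge\Phi(y).\tag{3}$$

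By Lemma 3.4, $\Phi$ is continuous. Among the points where it attains its maximum over $\overline{D(0,r)}$, take one of least modulus. By (3) this point is $0$, where $\Phi$ vanishes. Hence $\delta=0$ on $\overline{D(0,r)}$, and the closed set $K$ contains this disk. $\diamond$

**Proof of Theorem 3.1:** Suppose $T\ne\mathrm{id}$. Proposition 3.2, applied with $T$ or with $T^{-1}$, shows that $K$ is a neighbourhood of $0$. This contradicts Lemma 2.3. $\diamond$

For completeness we deduce the other results of [Bi], beginning with the classification.

**Theorem 3.6.** *Let $f_1,f_2$ be nonlinearizable germs and let $\phi\in\mathrm{Diff}(\mathbf C,0)$. Then $\phi\circ f_1\circ\phi^{-1}=f_2$ if and only if the rotation numbers agree and $\phi$ is univalent near some hedgehog $K_1$ of $f_1$ and maps it onto a hedgehog $K_2$ of $f_2$.*

**Proof:** A conjugacy preserves the multiplier and carries small hedgehogs, which exist by Theorem 2.4, to hedgehogs. Conversely, under the stated conditions the germ $f_2^{-1}\circ\phi\circ f_1\circ\phi^{-1}$ has multiplier $1$ and preserves $K_2$ near $0$. Theorem 3.1 shows that it is the identity. $\diamond$

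**Theorem 3.7.** *Nonlinearizable germs $f$ and $g$ which share a hedgehog commute.*

**Proof:** Apply Theorem 3.6 with $f_1=f_2=f$ and $\phi=g$. $\diamond$

**Theorem 3.8.** *For a nonlinearizable germ $f$ we have $\mathrm{Aut}([\mathcal K(f)])=\mathrm{Cent}(f)$, and $g\mapsto g'(0)$ embeds this group in the unit circle. In particular the group is abelian, and contains no parabolic germ of infinite order.*

**Proof:** By (1), $\mathrm{Cent}(f)\subset\mathrm{Aut}([\mathcal K(f)])$. An element of $\mathrm{Aut}([\mathcal K(f)])$ maps a small hedgehog of $f$ onto a hedgehog of $f$, so it commutes with $f$ by Theorem 3.6.

Since $\lambda^d\ne1$ for all $d\ge1$, formula (2) with $k=1$ shows that no germ $T\neq\mathrm{id}$ with multiplier $1$ commutes with $f$. So $g\mapsto g'(0)$ is injective on $\mathrm{Cent}(f)$.

Finally, suppose $g\in\mathrm{Cent}(f)$ has multiplier $\mu$ with $|\mu|\ne1$. By Koenigs' theorem there is a holomorphic coordinate in which $g(z)=\mu z$. In this coordinate $f(\mu z)=\mu f(z)$, and comparing coefficients shows that $f$ is linear, a contradiction. $\diamond$

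Call an abelian subgroup of $\mathrm{Diff}(\mathbf C,0)$ *nonlinearizable* if it contains a nonlinearizable germ.

**Theorem 3.9.** *The map $[\mathcal K]\mapsto\mathrm{Aut}([\mathcal K])$ is a bijection from germs of hedgehogs onto nonlinearizable maximal abelian subgroups of $\mathrm{Diff}(\mathbf C,0)$. For every germ $\phi$, it sends $\phi([\mathcal K])$ to $\phi\,\mathrm{Aut}([\mathcal K])\,\phi^{-1}$.*

**Proof:** For nonlinearizable $f$, the group $\mathrm{Cent}(f)$ is abelian by Theorem 3.8, and it contains every abelian subgroup containing $f$. So the nonlinearizable maximal abelian subgroups are exactly the groups $\mathrm{Cent}(f)=\mathrm{Aut}([\mathcal K(f)])$. The inverse map $\mathrm{Cent}(f)\mapsto[\mathcal K(f)]$ is well defined by Theorem 2.6. The last assertion holds for the stabilizers of any group action. $\diamond$

**Remark.** The proof of Theorem 3.1 uses connectedness of $K$ only to know that $0$ is not isolated, and it does not use connectedness of the complement. The theorem therefore holds for every compact set $K$ having $0$ as a non-isolated point, provided that $f$ is univalent near $K$ and $f(K)=K$.
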